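# A short proof of the Blanca–Sinclair theorem on mean-field Chayes–Machta dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanca and Sinclair proved that the Chayes–Machta dynamics on the complete graph mixes in $\Theta(\log n)$ steps outside a critical window and needs $e^{\Omega(\sqrt n)}$ steps inside it. We give a short, self-contained proof. Its core is a single drift inequality for a natural coupling, obtained by adding one vertex to a random graph. An optional last section recovers the stronger $e^{\Omega(n)}$ bound of Gheissari, Lubetzky and Peres.

## 1. Introduction

Fix real numbers $q>1$ and $\lambda>0$, and let $p=\lambda/n$. The random-cluster measure $\mu$ gives a graph on $[n]$ with $r$ edges and $k$ components a probability proportional to $(p/(1-p))^r q^k$.

One step of the *Chayes–Machta (CM) dynamics* activates each component independently with probability $1/q$. It then replaces the graph on the $m$ active vertices by an independent copy of $G(m,p)$, which we call the *fresh graph*. The stationary law is $\mu$ [CM]. Let $t_{\rm mix}$ be the first time at which the chain is within total variation distance $1/4$ of $\mu$ from every starting state. Put

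$$\psi(z)=z+\frac{qz}{e^z-1},\qquad \lambda_s=\min_{z\ge0}\psi(z),\qquad \lambda_S=\psi(0)=q.$$

These are the thresholds of [BS], in the explicit form used in [GLP]. They coincide exactly when $q\le2$.

**Theorem** (Blanca–Sinclair [BS, Theorems 1.1 and 1.2]).

1. *If $\lambda\notin[\lambda_s,\lambda_S]$, then $t_{\rm mix}=\Theta(\log n)$.*
2. *If $\lambda\in(\lambda_s,\lambda_S)$, then $t_{\rm mix}\ge e^{\Omega(\sqrt n)}$.*

### Previous work

The proof in [BS] builds on work on the Swendsen–Wang dynamics [GJ, LNNP]; see [GSV] for the parallel theorem for that chain. Gheissari, Lubetzky and Peres [GLP] improved part 2 to $e^{\Omega(n)}$, using equilibrium estimates for $\mu$. The endpoints of the window, which the theorem excludes, are studied in [B, BSZ].

The upper bound in [BS] uses four phases, the third of which is a composition of three couplings. It makes two copies of the chain activate *exactly* the same number of vertices for order $\log n$ consecutive steps. This requires locating the giant component to within $O(\sqrt n)$, bounding the sum of the squared sizes of the other components, maintaining linearly many isolated vertices, and coupling binomial variables to cancel discrepancies. The later treatments I know of [BSZ, BGZ] keep this scheme. The lower bounds in [BS] split into four cases and use the equilibrium theory of [BGJ].

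### What is new

The contribution is a simpler proof of the whole theorem. Its main point is that **the discrepancies need not be cancelled**.

Match isomorphic components of the two copies, and let $D$ be the sum of the squared sizes of the unmatched ones. Ignore giant components for the moment. The numbers of active vertices then differ by about $\sqrt D$, and each extra active vertex adds $O(1)$ to $D$ on average. Hence

$$\mathbb E D'\le(1-1/q)D+O(\sqrt D+1).$$

So $D$ falls to $O(1)$ by itself in $O(\log n)$ steps, and one lucky step then makes the copies isomorphic. This replaces the three couplings and all four requirements listed above.

The same argument covers $\lambda<\lambda_s$ and $\lambda>\lambda_S$. The lower bounds take a paragraph each and need no equilibrium theory. Both random graph lemmas we use are proved here.

Several ideas are borrowed. The drift map, the matching of components, the counting of giants in Lemma 5 and the relabelling in Lemma 7 come from [BS]. The quantity $D$ appears in [BSZ], where it bounds the variance of the discrepancy to be cancelled. The trapping argument goes back to [GJ].

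### Tools

We use only the following textbook facts.

* **Chernoff.** If $B$ is a sum of independent Bernoulli variables, then $\mathbb P(B=k)\le\exp\big(-(k-\mathbb EB)^2/(2\max(k,\mathbb EB))\big)$.
* **Hoeffding.** A sum of independent variables with values in $[0,w_i]$ deviates from its mean by more than $u$ with probability at most $2\exp(-2u^2/\sum w_i^2)$.
* **Harris.** Under a product measure, conditioning on a decreasing event cannot increase the mean of an increasing function.
* **Branching bound.** If $d=Np<1$, the component size $W$ of a given vertex in $G(N+1,p)$ is dominated by the total size of a branching process with $\mathrm{Bin}(N,p)$ offspring. Thus $\mathbb EW\le(1-d)^{-1}$ and $\mathbb EW^2\le(1-d)^{-3}$.
* **Coupling** [LP]. If chains from any two states can be coupled to agree at time $T$ with probability at least $c$, then $t_{\rm mix}=O(T/c)$.

Throughout, $n$ is large. Constants may depend on $q$, $\lambda$ and other fixed parameters, but never on $n$, $m$ or the configuration.

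## 2. The drift map

Let $b(z)=z/(e^z-1)$. This function is decreasing, with $b(0)=1$ and $b'(0)=-1/2$. It is strictly convex, because $b(2y)=y\coth y-y$ has second derivative $2(y\coth y-1)/\sinh^2y>0$. Hence

$$h(x)=\frac{x}{1-e^{-\lambda x}}=x+\frac{b(\lambda x)}{\lambda}\qquad(x\ge0)$$

satisfies $h(0)=1/\lambda$ and $1/2\le h'\le1$.

Set $g(a)=0$ for $a\le1/\lambda$ and $g(a)=h^{-1}(a)$ otherwise. We will see that $g(a)n$ is roughly the size of the giant in $G(an,p)$. The function $g$ is nondecreasing and 2-Lipschitz, so

$$|h(x)-a|\ge\tfrac12|x-g(a)|.\tag{1}$$

For $a\ne1/\lambda$, writing $g=g(a)$, we have

$$\lambda(a-g)<1,\qquad g'(a)=\frac{1-e^{-\lambda g}}{1-\lambda(a-g)}.\tag{2}$$

Both claims are trivial for $a<1/\lambda$. For $a>1/\lambda$, note that $\lambda(a-g)=b(\lambda g)$, and differentiate $g=a(1-e^{-\lambda g})$.

Suppose the giant holds a fraction $x$ of the vertices, and let $\sigma\in\{0,1\}$ indicate whether it is activated. The expected fraction of active vertices is

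$$\alpha_\sigma(x)=\sigma x+(1-x)/q.$$

The *drift map* is $\phi=g\circ\alpha_1:[0,1]\to[0,1]$. Call a fixed point $\theta$ of $\phi$ *stable* if $\alpha_1(\theta)\ne1/\lambda$ and $\phi'(\theta)<1$.

**Lemma 1.** *If $\lambda\notin[\lambda_s,q]$, then $\phi$ has a unique fixed point $\theta$, it is stable, and the iterates $\phi^k$ converge to $\theta$ uniformly. If $\lambda\in(\lambda_s,q)$, then both $0$ and some positive number are stable fixed points.*

*Proof.* The point $0$ is a stable fixed point if $\lambda<q$, and is not fixed if $\lambda>q$. A point $x>0$ is fixed exactly when $h(x)=\alpha_1(x)$. In that case $\alpha_1(x)>1/\lambda$ and $\phi'(x)=\alpha_1'(x)/h'(x)$. Since

$$q\lambda\,(h(x)-\alpha_1(x))=\psi(\lambda x)-\lambda,$$

the point $x>0$ is fixed iff $\psi(\lambda x)=\lambda$, and is then stable iff $\psi'(\lambda x)>0$.

Now $\psi$ is strictly convex, with $\psi(0)=q$ and $\psi(z)>z$. So $\psi(z)=\lambda$ has no positive solution if $\lambda<\lambda_s$, and exactly one if $\lambda>q$. Whenever $\lambda>\lambda_s$, it has a largest solution $z\in(0,\lambda)$, and $\psi'(z)>0$.

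Finally, $\phi^k(0)\le\phi^k(x)\le\phi^k(1)$, and the two outer sequences converge monotonically to fixed points. ∎

## 3. Two lemmas on random graphs

Call a component a *giant* if it has more than $n^{5/6}$ vertices, and *small* otherwise. Let $L(X)$ be the number of vertices in giants of $X$. Let $G_m$ be the subgraph induced on $[m]$ by a single sample of $G(n,p)$, and write $a=m/n$.

We start from a classical exploration argument (see [K]). Let $S\subseteq[m]$ have size $s\ge1$, and let $C(S)$ be the union of the components of $G_m$ that meet $S$. Explore $C(S)$ one vertex per step, testing the edges from that vertex to all undiscovered vertices. To perform the tests, give each vertex outside $S$ its own sequence of independent $p$-coins, and use the $i$th coin at step $i$.

If $|C(S)|=k$, the exploration lasts $k$ steps and discovers exactly the vertices with a success among their first $k$ coins. So for $s\le k\le m$,

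$$\mathbb P(|C(S)|=k)\le\mathbb P(B=k),\qquad B=s+\mathrm{Bin}\big(m-s,\,1-(1-p)^k\big).$$

Since $0\le e^{-\lambda k/n}-(1-p)^k=O(1/n)$, we have

$$0\le\mathbb EB-\frac{ka}{h(k/n)}=O(s).\tag{3}$$

Thus $\mathbb EB=O(k)$ and $(k-\mathbb EB)^2\ge k^2(h(k/n)-a)^2/h(1)^2-O(sk)$. Chernoff's bound now gives constants $c_0,C_0>0$ such that

$$\mathbb P(|C(S)|=k)\le\exp\big(C_0s-c_0k\,(h(k/n)-a)^2\big).\tag{4}$$

**Lemma 2.** *Fix $\eta>0$. For every $m\le n$, the following hold with probability $1-e^{-\Omega(\sqrt n)}$.*

*(a) $G_m$ has at most one giant, it has none if $a\le1/\lambda-\eta$, and $|L(G_m)-g(a)n|\le\eta n$.*

*(b) If $|a-1/\lambda|\ge\eta$, every small component has at most $\sqrt n$ vertices.*

*Proof.* Let $\gamma=\min(1/16,\eta^2/4)$. By (4) and a union bound over $k$ and all $S$ with $|S|\le2$, we may assume that

$$k\,(h(k/n)-a)^2\le\gamma\sqrt n\tag{5}$$

whenever $k$ is the size of one component or the total size of two.

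If $k>n^{5/6}$, then (1) and (5) give $|k-g(a)n|\le n^{5/6}/2$. So any giant has the required size. There cannot be two giants, of sizes $k_1$ and $k_2$, because this inequality cannot hold for both $k_1$ and $k_1+k_2$.

If $|h(k/n)-a|\ge\eta/2$, then (5) forces $k\le\sqrt n$. This applies to every $k$ when $a\le1/\lambda-\eta$, and to every $k\le n^{5/6}$ when $|a-1/\lambda|\ge\eta$.

It remains to show that a giant exists when $g(a)>\eta$. If there is none, then as $j$ grows, $|C([j])|$ rises from $0$ to $m>\eta n$ in jumps of at most $\eta n/4$. It therefore takes some value $k\in[\eta n/4,\eta n/2]$. For such $k$ we have $a-h(k/n)\ge\eta/4$, so (3) gives $\mathbb EB\ge k+\Omega(n)$. By Chernoff's bound, each of the at most $n^2$ pairs $(j,k)$ has probability $e^{-\Omega(n)}$. ∎

Let $N_H(X)$ be the number of components of $X$ isomorphic to $H$. Define

$$D(X,Y)=\sum_H|H|^2\,|N_H(X)-N_H(Y)|,$$

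where $H$ ranges over isomorphism types of connected graphs with $|H|\le n^{5/6}$ vertices. This distance satisfies the triangle inequality and is subadditive under disjoint unions.

**Lemma 3 (adding one vertex).** *Let $I$ be a compact interval not containing $1/\lambda$. Uniformly over $m<n$ with $a=m/n\in I$,*

$$\mathbb E\,D(G_m,G_{m+1})=O(1),\qquad \mathbb E\,|L(G_{m+1})-L(G_m)|\le g'(a)+o(1).$$

*Proof.* Let $U$ be the set of vertices in giants of $G_m$. Let $W$ be the size of the component of $v=m+1$ in $G_{m+1}-U$. Adding $v$ absorbs small components of total size $W-1$, and creates at most one small component, of size $W$. Therefore

$$D(G_m,G_{m+1})\le2W^2,$$

$$0\le L(G_{m+1})-L(G_m)\le W\,\mathbf 1\{v\text{ has a neighbour in }U\}+W^2n^{-5/6}.$$

The last term covers the case $W>n^{5/6}$.

Condition on $U$. The edges from $v$ to $U$ are independent of $W$. The graph $G_{m+1}-U$ is a binomial random graph conditioned on the decreasing event that $G_m-U$ has no giant. By Harris's inequality, $W$ obeys the branching bound with $d=(m-|U|)p$, provided $d<1$.

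Fix a small $\eta>0$. By Lemma 2, $|U|/n$ is within $\eta$ of $g=g(a)$, except on an event that contributes $o(1)$ to both expectations. By (2) and compactness, $d$ is then bounded away from $1$. Hence $\mathbb EW^2=O(1)$, and

$$\mathbb E\,|L(G_{m+1})-L(G_m)|\le\frac{1-e^{-\lambda g}}{1-\lambda(a-g)}+O(\eta)+o(1).$$

The fraction equals $g'(a)$ by (2), and $\eta$ is arbitrary. ∎

## 4. Traps and the lower bounds

Consider a CM step $X\to X'$, where $X$ has at most one giant, and put $x=L(X)/n$. Let $\sigma\sim\mathrm{Bernoulli}(1/q)$ be the activation coin of the giant. We toss this coin even if there is no giant.

Call the step *$\eta$-typical* if $|m/n-\alpha_\sigma(x)|\le\eta$ and the fresh graph satisfies Lemma 2(a). If the small components of $X$ have size at most $M$, their squared sizes sum to at most $Mn$. Hoeffding's inequality then gives

$$\mathbb P(\text{the step is not }\eta\text{-typical}\mid\sigma)\le2e^{-2\eta^2n/M}+e^{-\Omega(\sqrt n)}.\tag{6}$$

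We may always take $M=n^{5/6}$, so this probability is always $e^{-\Omega(n^{1/6})}$. After an $\eta$-typical step with $\sigma=1$, the graph $X'$ has at most one giant, and since $g$ is 2-Lipschitz,

$$|L(X')/n-\phi(x)|\le3\eta.\tag{7}$$

Let $\theta$ be a stable fixed point. By (2), $\alpha_0(\theta)=\alpha_1(\theta)-g(\alpha_1(\theta))<1/\lambda$. Choose $\varepsilon>0$ so small that the intervals $I_\sigma=[\alpha_\sigma(\theta)-2\varepsilon,\alpha_\sigma(\theta)+2\varepsilon]$ avoid $1/\lambda$, and

$$\kappa:=(1-1/q)\max_{I_1}g'<1.$$

Note that $g$ vanishes on $I_0$. Define the *trap*

$$\mathcal T=\{X:\ X\text{ has at most one giant and }|L(X)/n-\theta|\le\varepsilon\}.$$

Fix $\eta>0$ smaller than both $(1-\kappa)\varepsilon/3$ and the distance from $1/\lambda$ to $I_0\cup I_1$. From now on, "typical" means $\eta$-typical.

**Lemma 4.** *A typical step from $\mathcal T$ has $m/n\in I_\sigma$ and ends in $\mathcal T$.*

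*Proof.* We have $|m/n-\alpha_\sigma(\theta)|\le\varepsilon+\eta$, which proves the first claim. If $\sigma=0$, the fresh graph has no giant, and the old giant, if any, is untouched. If $\sigma=1$, then $|\phi(x)-\theta|\le\kappa\varepsilon$, and (7) finishes the proof. ∎

**Proof of part 2.** Lemma 1 gives two stable fixed points. Take $\varepsilon$ less than half the distance between them, so that their traps are disjoint. One of the two traps, say the one around $\theta$, has $\mu(\mathcal T)\le1/2$.

Start from a clique on $\lfloor\theta n\rfloor$ vertices together with isolated vertices. As long as the steps are typical and the fresh graphs satisfy Lemma 2(b), the chain stays in $\mathcal T$ and its small components have size at most $\sqrt n$. By Lemma 2 and (6) with $M=\sqrt n$, the first failure occurs at any given step with probability $e^{-\Omega(\sqrt n)}$. So for some $c>0$, the chain is in $\mathcal T$ at time $\lfloor e^{c\sqrt n}\rfloor$ with probability $1-o(1)$, and has not mixed. ∎

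**Proof of the lower bound in part 1.** Start from a matching with $\lfloor n/2\rfloor$ edges. The number of these components never activated in $t$ steps is $\mathrm{Bin}(\lfloor n/2\rfloor,(1-1/q)^t)$. For $t=\lfloor c\log n\rfloor$ with $c$ small, it exceeds $\sqrt n$ with probability $1-o(1)$.

Under $\mu$, given all other edges, an edge is present with probability $p$ or $p/(p+q(1-p))\le p$. So the expected number of edges of our matching that are present is at most $\lambda/2$, and this number exceeds $\sqrt n$ with probability $o(1)$. Hence $t_{\rm mix}>t$. ∎

## 5. The upper bound

Assume $\lambda\notin[\lambda_s,\lambda_S]$, and let $\mathcal T$ be the trap around the unique fixed point $\theta$.

**Lemma 5 (entering the trap).** *There is $T=O(\log n)$ such that $\mathbb P(X_T\in\mathcal T)=\Omega(1)$ from every starting state.*

*Proof.* Let $J_t$ be the number of giants of $X_t$. By Lemma 2, a fresh graph has at most $2$ giants in expectation, whatever its size. So $\mathbb EJ_{t+1}\le(1-1/q)\mathbb EJ_t+2$, and $\mathbb EJ_t\le2q+1$ at $t=\lceil q\log n\rceil$.

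By Jensen's inequality, the next step activates every giant with probability $\mathbb E\,q^{-J_t}\ge q^{-2q-1}$. Given this, the result has at most one giant with probability $1-o(1)$.

By Lemma 1, there is a constant $k$ with $|\phi^k-\theta|\le\varepsilon/2$ on $[0,1]$. Let $\eta'=\varepsilon/(6\cdot2^k)$. With probability $q^{-k}-o(1)$, the next $k$ steps all have $\sigma=1$ and are $\eta'$-typical. Since $\phi$ is 2-Lipschitz, the errors in (7) accumulate to at most $3\eta'2^k=\varepsilon/2$. The chain is then in $\mathcal T$. ∎

**The coupling.** Let $X,Y\in\mathcal T$. Match as many small components of $X$ as possible with isomorphic components of $Y$. The squared sizes of the unmatched small components sum to $D=D(X,Y)$. Put $\Delta=|L(X)-L(Y)|$. Couple the two steps as follows.

* Use one activation coin $\sigma$ for both giants, one coin for each matched pair, and one coin $\xi_C$ for each unmatched small component $C$. All coins are independent.
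* If $m_X$ and $m_Y$ vertices are active, take as fresh graphs copies of the nested graphs $G_{m_X}$ and $G_{m_Y}$, sampled independently of the coins.

Primes will denote values after the step.

**Lemma 6 (contraction).** *There are constants $R,c>0$ such that $\Phi=D+R\Delta$ satisfies*

$$\mathbb E\Phi'\le(1-c)\Phi+O(1)\qquad\text{for all }X,Y\in\mathcal T.$$

*Proof.* The contributions of matched components cancel, so

$$m_X-m_Y=(\sigma-1/q)\big(L(X)-L(Y)\big)+\sum_{C\text{ unmatched}}\pm|C|\,(\xi_C-1/q),$$

with sign $+$ for components of $X$ and $-$ for those of $Y$. The sum is independent of $\sigma$, and has mean zero and variance at most $D$. Hence

$$\mathbb E\big[\,|m_X-m_Y|\ \big|\ \sigma\big]\le|\sigma-1/q|\,\Delta+\sqrt D.\tag{8}$$

Splitting each new configuration into its inactive and fresh parts gives

$$D'\le\sum_{C\text{ unmatched}}(1-\xi_C)|C|^2+D(G_{m_X},G_{m_Y}),$$

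$$\Delta'\le(1-\sigma)\Delta+|L(G_{m_X})-L(G_{m_Y})|.$$

By (6) and Lemma 4, both $m_X/n$ and $m_Y/n$ lie in $I_\sigma$, except with probability $e^{-\Omega(n^{1/6})}$. The exception contributes $o(1)$ to the expectations, since all quantities are $O(n^2)$.

Otherwise, condition on the coins and apply Lemma 3 once for each of the $|m_X-m_Y|$ added vertices. Recall that $g'=0$ on $I_0$ and $(1-1/q)g'\le\kappa$ on $I_1$. Averaging with (8), we obtain

$$\mathbb ED'\le\Big(1-\frac1q\Big)D+O(\Delta+\sqrt D+1),$$

$$\mathbb E\Delta'\le\Big(1-\frac1q+\frac\kappa q+o(1)\Big)\Delta+O(\sqrt D+1).$$

Let $c=(1-\kappa)/(4q)$. Both leading coefficients are at most $1-3c$. Choose $R$ so large that the $O(\Delta)$ term in the first line is at most $cR\Delta$. Then

$$\mathbb E\Phi'\le(1-2c)\Phi+O(\sqrt\Phi+1)\le(1-c)\Phi+O(1).\qquad∎$$

**Lemma 7 (relabelling).** *Chains started from isomorphic graphs can be coupled to agree after $O(\log n)$ steps with probability $1-o(1)$.*

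*Proof.* Suppose $Y=\pi(X)$ for a permutation $\pi$ of $[n]$. When $X$ activates the vertex set $S$, let $Y$ activate $\pi(S)$. Before sampling the fresh graph, choose a permutation $\pi'$ that agrees with $\pi$ off $S$, maps $S$ onto $\pi(S)$, and fixes $S\cap\pi(S)$ pointwise. Then $Y'=\pi'(X')$ is a valid CM step from $Y$.

Fixed points of $\pi$ are fixed points of $\pi'$. Any other vertex $v$ becomes fixed if $v$ and $\pi^{-1}(v)$ both lie in $S$, which has probability at least $q^{-2}$. So after $t$ steps the permutation is the identity, except with probability at most $n(1-q^{-2})^t$. ∎

**Proof of the upper bound in part 1.** Run two chains independently from arbitrary states. By Lemma 5, after $O(\log n)$ steps both are in $\mathcal T$ with probability $\Omega(1)$. Condition on this and restart the clock.

Use the coupling above whenever both chains are in $\mathcal T$, and independent steps otherwise. By (6) and Lemma 4, the probability that either chain leaves $\mathcal T$ within $n$ steps is $e^{-\Omega(n^{1/6})}$. Since $\Phi=O(n^2)$ always, Lemma 6 gives

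$$\mathbb E\Phi_{t+1}\le(1-c)\,\mathbb E\Phi_t+O(1)\qquad(t<n).$$

Hence $\mathbb E\Phi_t\le A$ for a constant $A$ and some $t=O(\log n)$. By Markov's inequality, with probability at least $1/3$ both chains are then in $\mathcal T$ and there are at most $2A$ unmatched components.

Given this, with probability at least $q^{-2A-1}$ the next step has $\sigma=1$ and activates every unmatched component. The inactive parts are then isomorphic. This forces $m_X=m_Y$, so the fresh graphs are isomorphic too. Now apply Lemma 7.

The chains thus agree after $O(\log n)$ steps with probability $\Omega(1)$, so $t_{\rm mix}=O(\log n)$. This completes the proof of the theorem. ∎

## 6. Complement: from $e^{\Omega(\sqrt n)}$ to $e^{\Omega(n)}$

This section is not needed for the theorem. It recovers the CM bound of [GLP]. As in that paper, we track the number of vertices in components above a large constant size. We control it directly from (4), without equilibrium estimates.

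**Proposition** ([GLP]). *If $\lambda\in(\lambda_s,\lambda_S)$, then $t_{\rm mix}\ge e^{\Omega(n)}$.*

*Proof.* Use the same $\varepsilon$ and $\eta$ for both traps, and put $\delta=\eta/4$. Redefine a giant to be a component with more than $\delta n$ vertices, and interpret $L$, $\mathcal T$ and "typical" accordingly. Lemma 2(a) now holds with probability $1-e^{-\Omega(n)}$, by the same proof with $\delta^3n/16$ on the right side of (5). Lemma 4 is unchanged. Start the chain as in the proof of part 2.

Call a component *medium* if its size lies in $(K,\delta n]$, where $K$ is a large constant. If medium components hold at most $\delta n$ vertices, a step from $\mathcal T$ is typical with probability $1-e^{-\Omega(n)}$. This follows by applying Hoeffding's inequality to the components of size at most $K$. So it suffices to show, uniformly in $t$, that

$$\mathbb P\big(\text{steps }1,\dots,t\text{ are typical and the medium components of }X_t\text{ hold more than }\delta n\text{ vertices}\big)\le e^{-\Omega(n)}.\tag{9}$$

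On this event, we can select at most $n/K$ medium components with total size in $(\delta n,2\delta n]$. Each was created at some step $\tau\le t$ and has not been activated since. Mark one vertex in each, and let $S_\tau$ be the set of marks in those created at step $\tau$. We take a union bound over the sequences $(S_\tau)$.

Fix such a sequence. Generate the chain by giving each component, when it first appears, an independent geometric waiting time until activation. Let $\beta=c_0\eta^2/8$. Put $F_\tau=1$ if $S_\tau$ is empty. Otherwise put $F_\tau=e^{\beta k_\tau}$ if the following three conditions hold, and $F_\tau=0$ if not:

* step $\tau$ has $m/n\in I_0\cup I_1$;
* the vertices of $S_\tau$ lie in distinct components of its fresh graph, of total size $k_\tau\le2\delta n$;
* none of these components is activated in steps $\tau+1,\dots,t$.

For $k\le2\delta n$ and $a\in I_0\cup I_1$ we have $|h(k/n)-a|\ge\eta/2$. The bound in (4) is then at most $e^{C_0s-2\beta k}$. Summing over $k$, with $C_1=e^{C_0}(1+1/\beta)$, gives

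$$\mathbb E[F_\tau\mid\text{earlier components and their waiting times}]\le\big(C_1(1-1/q)^{t-\tau}\big)^{|S_\tau|}.$$

On the event in (9), some sequence has $\prod_\tau F_\tau>e^{\beta\delta n}$. Apply Markov's inequality to each sequence. Then sum over the creation time of each mark, using $\sum_{i\ge0}(1-1/q)^i=q$, and over the set of marks. The probability in (9) is at most

$$e^{-\beta\delta n}\sum_{j\le n/K}\binom nj(C_1q)^j\le e^{-\beta\delta n}(eC_1qK)^{n/K},$$

which is $e^{-\Omega(n)}$ for large $K$. ∎
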